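\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Assump}[Thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}\sloppy

\title[A short proof for random sup-measures with aggregations]{A short proof of the limit theorem for Choquet random sup-measures with aggregations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
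A short proof is given of Wang's theorem that the extremes of heavy-tailed rewards, aggregated over independent random sets, converge to a Choquet random sup-measure with aggregations. One elementary inequality controls all but the largest few rewards, for every tail index and for both signs. No truncation level, centering or exponential inequality is needed. When the limiting random set avoids an interval, the original statement can fail, and a necessary and sufficient condition for it is found.
\end{abstract}
\keywords{random sup-measure, random closed set, regular variation, aggregated model}
\subjclass[2020]{Primary 60G70; Secondary 60F17, 60G57}
\maketitle

\section{Introduction}

\subsection{Background}
Under long-range dependence, a single large value may be seen at many distant times. Random sup-measures \cite{OTV} describe such extremes by recording the maximum over each set of times. For the Choquet random sup-measures of \cite{MS}, which arise as limits in \cite{LS,DW}, each magnitude $\Gamma_j^{-1/\alpha}$ is attached to a random closed set $\cR_j$. Here $\{\Gamma_j\}_{j\in\N}$ are the ordered points of a unit-rate Poisson process on $(0,\infty)$. If magnitudes are added wherever their sets overlap, one obtains
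\begin{equation}\label{eq:limit}
\cM(G):=\sup\Big\{\sum_{j\in J}\Gamma_j^{-1/\alpha}:\ \emptyset\ne J\subset\N \text{ finite},\ G\cap\bigcap_{j\in J}\cR_j\ne\emptyset\Big\},\qquad G\text{ open}.
\end{equation}
Samorodnitsky and Wang \cite{SW} found the first limit of this form, with shifted stable regenerative sets. Wang \cite{W} named the general object the \emph{Choquet random sup-measure with aggregations}. He proved in \cite[Theorem 3.2]{W} that it is the scaling limit of the maxima of
\[
t\mapsto\sum_{j=1}^{m_n}X_j\ind{t\in R_{n,j}},
\]
where the rewards $X_j$ are i.i.d.\ with regularly varying tails and the $R_{n,j}$ are i.i.d.\ random subsets of a grid of mesh $1/n$.

The proof in \cite{W}, the only one we know of, ranks the rewards by modulus and separates them into three ranges. The top range is treated by point-process convergence, a comparison with an auxiliary sup-measure, and a thinning argument that removes the signs. The middle range is treated by counting overlaps. The bottom range is centered and bounded by Bernstein's inequality, with separate variance estimates for $\alpha<2$, $\alpha=2$ and $\alpha>2$. A different argument replaces the last two steps when $\alpha<1$.

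\subsection{Overview of main results}
This note does two things.
\begin{enumerate}[(a)]
\item We give a short proof of the theorem, for all $\alpha>0$, signed rewards and the full range of $m_n$ allowed in \cite{W}.
\item We determine what happens on intervals that the limiting sets never visit. The proof in \cite{W} sets these aside for simplicity, but the statement can be false there. We give the exact condition under which it is true.
\end{enumerate}

For (a), we rank the rewards by \emph{value}, $y_1\ge y_2\ge\cdots$, and regard them as constants. Suppose that there are $N$ times and that each set covers each time with probability at most $p$. Lemma \ref{lem:key} says that deleting all rewards after the $\ell$-th changes the maximum, in $L^1$, by at most
\begin{equation}\label{eq:intro}
r\,y_\ell^+ + N^{1/r}p\sum_j|y_j|,\qquad\text{for every } r\in\N.
\end{equation}
The hypotheses of the theorem make $p\sum_j|y_j|$ decay like a power of $N$. So a large fixed $r$ removes the second term, and then a large $\ell$ removes the first. What remains is a function of $\ell$ positive numbers and finitely many indicators, each of which converges.

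\subsection{Comments}
We record the origin of the ingredients and the scope of the argument.

\begin{Rem}
Approximation by the $\ell$ largest terms is the strategy of \cite{SW,W}. The two halves of Lemma \ref{lem:key} also have antecedents in \cite{W}. Lemma 3.7 there tests finitely many sets at a point chosen independently of them, and Lemma 3.8 counts $r$-fold overlaps. Our observation is that these two computations, once weighted by the rewards, cover all the remaining terms. Bounding a sum of bounded variables through elementary symmetric polynomials is an idea of Schmidt, Siegel and Srinivasan \cite{SSS}. Lemma \ref{lem:hit} adapts the proof of \cite[Theorem 2.1]{SW} and uses an observation from \cite[Remark 3.3(ii)]{W}. All of these steps are proved in full below.
\end{Rem}

\begin{Rem}
The bound \eqref{eq:intro} explains the growth condition on $m_n$. For $\alpha>1$, the normalized total $\sum_j|y_j|$ is about $m_n^{1-1/\alpha}$, and the condition says that this is smaller than $1/p$ by a power of $n$. We use no cancellation between rewards, so we do not address the recentered variant of the model sketched in \cite[Remark 3.10]{W}.
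\end{Rem}

Section \ref{sec:RSM} fixes notation. Section \ref{sec:model} states and proves the limit theorem. Section \ref{sec:example}, which the proof does not use, shows that the conditions added to the statement cannot be omitted.

\section{Random sets and random sup-measures}\label{sec:RSM}
We refer to \cite{M} for random closed sets and to \cite{OTV,V} for sup-measures. Write $[\ell]=\{1,\dots,\ell\}$, $x^\pm=\max(\pm x,0)$ and $\sup\emptyset=-\infty$. The letter $C$ stands for constants that do not depend on $n$.

Let $E$ be $[0,1]$ with finitely many points, possibly none, removed. Let $\cG_0$ consist of the nonempty intervals $G=(a,b)\cap[0,1]$ with $a,b\in\mathbb Q$ and $\overline G\subset E$. This is a countable base of $E$.

The space $\cF(E)$ of closed subsets of $E$ is compact and metrizable in the Fell topology. We use two properties of this topology. First, $\{F:F\cap G\neq\emptyset\}$ is open for open $G$. Second, if $F_n\to F$ and $t_n\in F_n$ converge along a subsequence to $t\in E$, then $t\in F$.

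A sup-measure is a map $\mu$ from the open subsets of $E$ to $\overline\R=[-\infty,\infty]$ that turns arbitrary unions into suprema. For compact $K$ one puts $\mu(K)=\inf\{\mu(G):G\supset K\text{ open}\}$. The space $\SM$ of sup-measures is compact and metrizable in the sup vague topology, in which $\mu_n\to\mu$ means
\[
\liminf_{n\to\infty}\mu_n(G)\ge\mu(G)\quad\text{and}\quad\limsup_{n\to\infty}\mu_n(K)\le\mu(K)
\]
for all open $G$ and compact $K$. The positive part $\mu^+$ is the sup-measure equal to $\mu(G)^+$ on nonempty open $G$. The following criterion is standard.

\begin{Lem}\label{lem:base}
Let $\cB$ be a countable base of $E$, and let $\mu_n,\mu$ be random sup-measures on one probability space. If $\mu_n(G)\to\mu(G)$ in probability in $\overline\R$ for each $G\in\cB$, then $\mu_n\Rightarrow\mu$ in $\SM$.
\end{Lem}
\begin{proof}
By passing to subsequences we may assume almost sure convergence for all $G\in\cB$. An open set $O$ is a union of members of $\cB$, so $\liminf\mu_n(O)\ge\mu(O)$. A compact $K\subset O$ is covered by finitely many members of $\cB$ contained in $O$, so $\limsup\mu_n(K)\le\mu(O)$. Take the infimum over $O$.
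\end{proof}

From now on $\{\cR_j\}_{j\in\N}$ are i.i.d.\ copies of a random closed set $\cR$ in $E$, independent of $\{\Gamma_j\}_{j\in\N}$. We write $\cR_J=\bigcap_{j\in J}\cR_j$, and $\cM$ is the random sup-measure \eqref{eq:limit}. The part of $E$ that $\cR$ avoids is the open set
\[
E_0:=\bigcup\{G\in\cG_0:\PP(\cR\cap G\ne\emptyset)=0\}.
\]
Almost surely $\cM(E_0)=-\infty$. On the other hand, if $G$ is open and $\PP(\cR\cap G\ne\emptyset)>0$, then almost surely some $\cR_j$ meets $G$, and so $\cM(G)>0$.

\section{The limit theorem}\label{sec:model}
For each $n$, let $\{R_{n,j}\}_{j\in\N}$ be i.i.d.\ copies of a random subset $R_n$ of $T_n:=\{0,1/n,\dots,1\}$. Points outside $E$ are discarded. Put $R_{n,J}=\bigcap_{j\in J}R_{n,j}$ and $p_n(B)=\max_{t\in B\cap T_n}\PP(t\in R_n)$, with $p_n(B)=0$ if $B\cap T_n=\emptyset$.

\begin{Assump}\label{assump}
For every $\ell\in\N$, $R_{n,[\ell]}\Rightarrow\cR_{[\ell]}$ in $\cF(E)$. Moreover, there is $c_0>0$ such that $p_n(G)\le C_Gn^{-c_0}$ for all $G\in\cG_0$ and $n\in\N$.
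\end{Assump}

The rewards $\{X_j\}_{j\in\N}$ are i.i.d.\ and independent of the sets. For some $\alpha>0$, $\mathsf p\in(0,1]$ and slowly varying $L$, they satisfy
\begin{equation}\label{eq:RV}
\PP(|X_1|>x)=x^{-\alpha}L(x),\qquad \lim_{x\to\infty}\frac{\PP(X_1>x)}{\PP(|X_1|>x)}=\mathsf p.
\end{equation}
The integers $m_n$ and the constants $a_n$ satisfy
\begin{equation}\label{eq:an}
m_n\to\infty,\qquad m_n\PP(X_1>a_n)\to1,
\end{equation}
and, when $\alpha\ge1$,
\begin{equation}\label{eq:kappa}
m_n\le Cn^\kappa\quad\text{for some $\kappa>0$ with }\kappa(1-1/\alpha)<c_0.
\end{equation}
The empirical random sup-measure is
\[
M_n(B):=\max\Big\{\sum_{j=1}^{m_n}X_j\ind{t\in R_{n,j}}:\ t\in B\cap\bigcup_{j=1}^{m_n}R_{n,j}\Big\},\qquad B\subset E.
\]

\begin{Thm}\label{thm:main}
Suppose that Assumption \ref{assump} and \eqref{eq:RV}--\eqref{eq:kappa} hold. Then $M_n^+/a_n\Rightarrow\cM^+$ in $\SM$. Moreover,
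\begin{equation}\label{eq:main}
\frac{M_n}{a_n}\Rightarrow\cM\quad\text{in }\SM
\end{equation}
if $E_0=\emptyset$, and more generally if
\begin{equation}\label{eq:N}
m_n\PP(R_n\cap K\ne\emptyset)\to0\quad\text{for every compact }K\subset E_0.
\end{equation}
\end{Thm}

\begin{Rem}\label{rem:compare}
We compare this with \cite[Theorem 3.2]{W}, whose conclusion is \eqref{eq:main}.
\begin{enumerate}[(i)]
\item Condition \eqref{eq:N} is not stated in \cite{W}. The proof there assumes that $\cR$ hits the intervals considered with positive probability, which is the case $E_0=\emptyset$. Proposition \ref{prop:nec} shows that \eqref{eq:N} is \emph{necessary} for \eqref{eq:main}. So Theorem \ref{thm:main} gives \eqref{eq:main} in every case in which it is true.
\item In \cite{W} the members of $\cG_0$ are written $(a,b)$, and they are used to cover $E$ in Remark 3.3(ii). We therefore read them as relatively open, so that the bound on $p_n$ applies at $0$ or $1$ when that point belongs to $E$. Without this reading the statement is false; see Section \ref{sec:end}. If the bound is known only away from $0$ and $1$, the theorem applies on $E\cap(0,1)$.
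\end{enumerate}
\end{Rem}

\subsection{Proof of Theorem \ref{thm:main}}
We begin with the inequality \eqref{eq:intro}.

\begin{Lem}\label{lem:key}
Let $F_1,\dots,F_m$ be independent random subsets of a finite nonempty set $T$, with $\PP(t\in F_j)\le p$ for all $t$ and $j$. Let $y_1\ge\dots\ge y_m$ be real numbers, and put $S_k(t)=\sum_{j\le k}y_j\ind{t\in F_j}$. Then, for all $\ell\in[m]$ and $r\in\N$,
\[
\EE\Big|\max_TS_m-\max_TS_\ell\Big|\le r\,y_\ell^++|T|^{1/r}p\sum_{j=1}^m|y_j|.
\]
\end{Lem}
\begin{proof}
Put $W_\pm(t)=\sum_{j>\ell}y_j^\pm\ind{t\in F_j}$. Let $\tau$ be the first maximizer of $S_\ell$ in some fixed ordering of $T$. Then
\[
-W_-(\tau)\le\max_TS_m-\max_TS_\ell\le\max_TW_+.
\]
Since $\tau$ is independent of $F_{\ell+1},\dots,F_m$, we have $\EE W_-(\tau)\le p\sum_jy_j^-$.

For the upper bound, fix $t$. The terms $Z_j=y_j^+\ind{t\in F_j}$, $j>\ell$, of $W_+(t)$ lie in $[0,y_\ell^+]$. Deleting fewer than $r$ of them therefore leaves a sum of at least $D(t):=(W_+(t)-ry_\ell^+)^+$. Summing first over $j_r$, then over $j_{r-1}$, and so on, we get
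\[
\sum_{j_1,\dots,j_r>\ell\ \text{distinct}}Z_{j_1}\cdots Z_{j_r}\ \ge\ D(t)^r.
\]
By independence, the left side has mean at most $(\sum_j\EE Z_j)^r\le(p\sum_jy_j^+)^r$. Jensen's inequality now gives
\[
\EE\max_TW_+\le ry_\ell^++\Big(\sum_{t\in T}\EE\big[D(t)^r\big]\Big)^{1/r}\le ry_\ell^++|T|^{1/r}p\sum_jy_j^+.
\]
Add the two bounds.
\end{proof}

To apply the lemma we need only a crude bound on the total reward $\Lambda_n:=a_n^{-1}\sum_{j\le m_n}|X_j|$.

\begin{Lem}\label{lem:total}
There is $c<c_0$ such that $\{n^{-c}\Lambda_n\}_{n\in\N}$ is tight.
\end{Lem}
\begin{proof}
Let $\alpha<1$. Karamata's theorem \cite[Proposition 1.5.8]{BGT} gives $\EE(|X_1|\wedge x)\sim x\PP(|X_1|>x)/(1-\alpha)$ as $x\to\infty$. By Markov's inequality, for $u>0$,
\[
\PP(\Lambda_n>u)\le\PP\Big(\sum_{j\le m_n}(|X_j|\wedge ua_n)\ge ua_n\Big)\le\frac{m_n\EE(|X_1|\wedge ua_n)}{ua_n}\to\frac{u^{-\alpha}}{\mathsf p(1-\alpha)}.
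\]
So $c=0$ works.

Let $\alpha\ge1$ and $q\in(0,1)$. Then $\EE|X_1|^q<\infty$. Also $x^{\alpha/q}\PP(X_1>x)\to\infty$, so \eqref{eq:an} gives $a_n\ge m_n^{q/\alpha}$ for large $n$. By subadditivity of $x\mapsto x^q$,
\[
(\EE\Lambda_n^q)^{1/q}\le Cm_n^{1/q}/a_n\le Cn^{\kappa(1/q-q/\alpha)}.
\]
By \eqref{eq:kappa}, the exponent is less than $c_0$ when $q$ is close to $1$.
\end{proof}

Next we place everything on one probability space. Let $Y_{n,1}\ge\dots\ge Y_{n,m_n}$ be the numbers $X_1/a_n,\dots,X_{m_n}/a_n$ in decreasing order, and set $Y_{n,j}=0$ for $j>m_n$. We have $m_n\PP(X_1>a_nx)\to x^{-\alpha}$ for $x>0$. The classical limit theorem for upper order statistics (see \cite[Proposition 3.21 and Chapter 4]{R}) then gives
\[
(Y_{n,j})_{j\in\N}\Rightarrow(\Gamma_j^{-1/\alpha})_{j\in\N}\quad\text{in }\R^\N.
\]
The sets are i.i.d.\ and independent of the rewards. So attaching $Y_{n,j}$ to $R_{n,j}$, in place of $X_j/a_n$, does not change the law of $M_n/a_n$, and we do so for the rest of this section.

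Apply Skorokhod's representation theorem \cite[Theorem 6.7]{B} to the order statistics, and separately for each $j$ to $R_{n,j}\Rightarrow\cR_j$. On the product of the resulting spaces, all the stated independence is preserved, and
\begin{equation}\label{eq:coupling}
Y_{n,j}\to\Gamma_j^{-1/\alpha}\quad\text{and}\quad R_{n,j}\to\cR_j\qquad\text{almost surely, for every }j.
\end{equation}

\begin{Lem}\label{lem:hit}
For $G\in\cG_0$ and finite nonempty $J\subset\N$, $\ind{R_{n,J}\cap G\ne\emptyset}\to\ind{\cR_J\cap G\ne\emptyset}$ in probability.
\end{Lem}
\begin{proof}
Call the two events $A_n$ and $A$. Since $R_{n,J}\Rightarrow\cR_J$, the portmanteau theorem gives
\begin{equation}\label{eq:port}
\PP(A)\le\liminf_{n\to\infty}\PP(A_n).
\end{equation}
If $|J|>1/c_0$, then $\PP(A_n)\le(n+1)p_n(G)^{|J|}\to0$, so $\PP(t\in\cR)^{|J|}\le\PP(A)=0$ for $t\in G$. As $\cG_0$ covers $E$, this shows that $\PP(t\in\cR)=0$ for every $t\in E$.

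Now let $J$ be arbitrary. If infinitely many $A_n$ occur, then points of $R_{n,J}\cap G$ accumulate at some $t\in\overline G$, and $t\in\cR_J$ by \eqref{eq:coupling}. Almost surely $\cR_J$ contains no endpoint of $G$, so $A$ occurs. Hence $\PP(A_n\setminus A)\to0$. By \eqref{eq:port}, $\PP(A\setminus A_n)=\PP(A)-\PP(A_n)+\PP(A_n\setminus A)$ tends to $0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $G\in\cG_0$. For $n$ so large that $G\cap T_n\neq\emptyset$ and $m_n\ge\ell$, put
\[
H_{n,\ell}:=\max_{t\in G\cap T_n}\sum_{j\le\ell}Y_{n,j}\ind{t\in R_{n,j}},\qquad H_n:=H_{n,m_n}.
\]
Uncovered times contribute $0$ to this maximum, so $H_n^+=M_n(G)^+/a_n$. Almost surely $Y_{n,\ell}>0$ for large $n$, and then
\[
H_{n,\ell}=\max_{\emptyset\ne J\subset[\ell]}\ind{R_{n,J}\cap G\ne\emptyset}\sum_{j\in J}Y_{n,j}.
\]
By \eqref{eq:coupling} and Lemma \ref{lem:hit}, $H_{n,\ell}$ converges in probability, as $n\to\infty$, to
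\[
\cH_\ell:=\max_{\emptyset\ne J\subset[\ell]}\ind{\cR_J\cap G\ne\emptyset}\sum_{j\in J}\Gamma_j^{-1/\alpha}.
\]
By \eqref{eq:limit}, $\cH_\ell\uparrow\cM(G)^+$ as $\ell\to\infty$.

Metrize $\overline\R$ by $d(x,y)=|\arctan x-\arctan y|$, which is at most $\pi\wedge|x-y|$. Take $c$ from Lemma \ref{lem:total} and fix an integer $r>1/(c_0-c)$. Lemma \ref{lem:key}, applied conditionally on the rewards, gives
\[
\EE\, d(H_n,H_{n,\ell})\le\EE\Big[\pi\wedge\Big(rY_{n,\ell}^++(n+1)^{1/r}p_n(G)\Lambda_n\Big)\Big].
\]
By the choice of $r$, $(n+1)^{1/r}p_n(G)\Lambda_n\to0$ in probability. Therefore
\[
\limsup_{n\to\infty}\EE\, d\big(H_n,\cM(G)^+\big)\le\EE\big[\pi\wedge r\Gamma_\ell^{-1/\alpha}\big]+\EE\, d\big(\cH_\ell,\cM(G)^+\big),
\]
and the right side tends to $0$ as $\ell\to\infty$. Thus $H_n$, and with it $H_n^+$, converges in probability to $\cM(G)^+$. That is,
\begin{equation}\label{eq:plus}
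M_n(G)^+/a_n\to\cM(G)^+\quad\text{in probability, for every }G\in\cG_0.
\end{equation}
Lemma \ref{lem:base} gives the first assertion.

It remains to remove the positive parts. If $\PP(\cR\cap G\ne\emptyset)>0$, then $\cM(G)>0$ almost surely, so \eqref{eq:plus} implies $M_n(G)/a_n\to\cM(G)$ in probability. If $\overline G\subset E_0$, the same convergence holds, because $\cM(G)=-\infty$ almost surely and, by \eqref{eq:N},
\[
\PP(M_n(G)>-\infty)\le m_n\PP(R_n\cap\overline G\ne\emptyset)\to0.
\]
Every $G\in\cG_0$ containing a point outside $E_0$ is of the first kind, and every small enough $G$ around a point of $E_0$ is of the second. So the intervals of these two kinds form a base, and Lemma \ref{lem:base} gives \eqref{eq:main}.
\end{proof}

\begin{Rem}
Apart from their independence of the sets, the proof uses only two facts about the rewards: the conclusion of Lemma \ref{lem:total}, and the joint convergence of the upper order statistics to a positive sequence decreasing to $0$. It applies unchanged to dependent rewards with these two properties, with that sequence replacing $\{\Gamma_j^{-1/\alpha}\}_{j\in\N}$ in \eqref{eq:limit}.
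\end{Rem}

\section{Examples}\label{sec:example}
The examples worked out in \cite[Section 4]{W} are a uniform point, a Sibuya number of uniform points, and three kinds of stable regenerative sets. All of them have $E_0=\emptyset$. Here we justify the two parts of Remark \ref{rem:compare}.

\subsection{Sets that avoid an interval}
On $E_0$ the limit equals $-\infty$, whereas a single visit by one of the $m_n$ sets lifts $M_n/a_n$ to about $0$.

\begin{Prop}\label{prop:nec}
Under Assumption \ref{assump} and \eqref{eq:RV}--\eqref{eq:kappa}, the convergence \eqref{eq:main} implies \eqref{eq:N}.
\end{Prop}
\begin{proof}
We use the original, unsorted rewards. Let $K\subset E_0$ be compact, and let $B_n$ be the event that $R_{n,j}$ meets $K$ for some $j\le m_n$. On $B_n$, let $i$ be the first such index and $\tau=\min(R_{n,i}\cap K)$. Then
\[
M_n(K)\ge-|X_i|-\sum_{i<j\le m_n}|X_j|\ind{\tau\in R_{n,j}}.
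\]
Given $B_n$, $X_i$ has the law of $X_1$, and $a_n\to\infty$. Given $i$, $\tau$ and the rewards, the sum has mean at most $a_np_n(K)\Lambda_n$. Finitely many members of $\cG_0$ cover $K$, so $p_n(K)\Lambda_n\to0$ in probability by Lemma \ref{lem:total}. Hence $\PP(B_n\cap\{M_n(K)<-a_n\})\to0$.

On the other hand, $\cM(K)=-\infty$ almost surely and $\{\mu:\mu(K)<-1\}$ is open in $\SM$. So \eqref{eq:main} gives $\PP(M_n(K)<-a_n)\to1$. It follows that $\PP(B_n)\to0$. Since $\PP(B_n)\ge1-\exp(-m_n\PP(R_n\cap K\ne\emptyset))$, this proves \eqref{eq:N}.
\end{proof}

Condition \eqref{eq:N} does not follow from the other hypotheses. Take
\begin{equation}\label{eq:example}
E=[0,1],\quad \PP(X_1>x)=x^{-2}\ \ (x\ge1),\quad m_n=n,\quad a_n=\sqrt n,\quad R_n=\{V_n\}.
\end{equation}
Let $V_n$ be uniform on $T_n\cap[0,1/2]$ with probability $1-n^{-1/4}$, and uniform on $T_n$ otherwise. The hypotheses hold with $c_0=\kappa=1$ and $\cR=\{U\}$, where $U$ is uniform on $[0,1/2]$. Here $E_0=(1/2,1]$. For $K=[3/4,1]$ we have $m_n\PP(R_n\cap K\ne\emptyset)\to\infty$, so \eqref{eq:main} fails.

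\subsection{Mass at an endpoint}\label{sec:end}
Keep \eqref{eq:example}, but let $V_n=0$ with probability $n^{-1/4}$, and let $V_n$ be uniform on $T_n$ otherwise. The intersections converge as required, now with $U$ uniform on $[0,1]$, and $E_0=\emptyset$. Also $p_n((0,1))\le1/n$, so the hypotheses with $c_0=\kappa=1$ hold everywhere except at the point $0$.

About $n^{3/4}$ rewards, each at least $1$, are collected at time $0$. Thus $M_n([0,1])/a_n\to\infty$ in probability, while $\cM([0,1])=\Gamma_1^{-1/2}$ is finite. The map $\mu\mapsto\mu([0,1])$ is continuous on $\SM$, because $[0,1]$ is both open and compact in $E$. So \eqref{eq:main} fails, and the bound on $p_n$ cannot be waived at endpoints that belong to $E$.

\begin{thebibliography}{99}

\bibitem{B} P.~Billingsley. \emph{Convergence of Probability Measures}, 2nd ed. Wiley, New York, 1999.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

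\bibitem{DW} O.~Durieu and Y.~Wang. A family of random sup-measures with long-range dependence. \emph{Electron. J. Probab.} 23 (2018), no.~107, 1--24.

\bibitem{LS} C.~Lacaux and G.~Samorodnitsky. Time-changed extremal process as a random sup measure. \emph{Bernoulli} 22 (2016), 1979--2000.

\bibitem{M} I.~Molchanov. \emph{Theory of Random Sets}, 2nd ed. Springer, London, 2017.

\bibitem{MS} I.~Molchanov and K.~Strokorb. Max-stable random sup-measures with comonotonic tail dependence. \emph{Stochastic Process. Appl.} 126 (2016), 2835--2859.

\bibitem{OTV} G.~L. O'Brien, P.~J.~J.~F. Torfs and W.~Vervaat. Stationary self-similar extremal processes. \emph{Probab. Theory Related Fields} 87 (1990), 97--119.

\bibitem{R} S.~I. Resnick. \emph{Extreme Values, Regular Variation, and Point Processes}. Springer, New York, 1987.

\bibitem{SW} G.~Samorodnitsky and Y.~Wang. Extremal theory for long range dependent infinitely divisible processes. \emph{Ann. Probab.} 47 (2019), 2529--2562.

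\bibitem{SSS} J.~P. Schmidt, A.~Siegel and A.~Srinivasan. Chernoff--Hoeffding bounds for applications with limited independence. \emph{SIAM J. Discrete Math.} 8 (1995), 223--250.

\bibitem{V} W.~Vervaat. Random upper semicontinuous functions and extremal processes. In \emph{Probability and Lattices}, CWI Tract 110, 1--56. CWI, Amsterdam, 1997.

\bibitem{W} Y.~Wang. Choquet random sup-measures with aggregations. arXiv:2005.13383, 2020. Statement numbers refer to the arXiv version.

\end{thebibliography}
\end{document}
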